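\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\par\medskip}

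\begin{document}

\begin{center}
{\LARGE\sffamily A one-step Bethe ansatz\\[1ex] for closed spin chains of any rank}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the nested Bethe vectors are eigenvectors of the
transfer matrix when the Bethe equations hold. It treats together the
closed chains built on $\cY(gl(\fn))$, $\cY(gl(\fm|\fn))$,
$\wh\cU_q(gl(\fn))$ and $\wh\cU_q(gl(\fm|\fn))$, with any highest weight
representation on each site, and it uses no induction on the rank. We add
one auxiliary space to the supertrace formula and expand the result in
partial fractions. The value at infinity is the action of the transfer
matrix, and each residue is a multiple of one Bethe equation. The off-shell
action thus has exactly one unwanted term per Bethe root, as for $gl(2)$.
\end{abstract}

\section{Introduction}

The eigenvectors of an integrable spin chain are usually built by some form
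of the ansatz of Bethe \cite{Bethe}. In rank one, its algebraic version
\cite{STF} takes a few lines. In higher rank, the standard method is the
nested Bethe ansatz, developed in \cite{KR} for $gl(\fn)$, in \cite{BdVV}
for the trigonometric models and in \cite{Kulish} for graded ones. Belliard
and Ragoucy \cite{BR} carried it out for Yangians, super-Yangians and their
quantum affine counterparts at once, with arbitrary highest weights. Their
main result is that the nested Bethe vector satisfies the eigenvalue
equation of the transfer matrix, with an explicit eigenvalue, whenever the
Bethe equations hold. They also wrote this vector as a supertrace,
extending the trace formula of Tarasov and Varchenko \cite{TV}.

The proofs we know for general highest weights fall into three groups. The
first proceeds by induction on the rank \cite{KR,BR}, see \cite{Slavnov}
for an exposition and \cite{MTV,Lu} for the extension to higher transfer
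matrices. At each step one splits the monodromy matrix into blocks, derives
their exchange relations, collects two families of unwanted terms, and
builds a longer chain of smaller rank, whose vacuum and weights must then
be found. The second group realizes Bethe vectors as projections of
Drinfeld currents \cite{KPT,FKPR,HLPRS17}. The third, available for
rational $R$-matrices, uses zero modes to obtain the action of every
monodromy entry as a sum over partitions, and then cancels terms in the
trace \cite{HLPRS20}. Its latest version \cite{LPR26} needs only the RTT
presentation and covers the four non-graded classical series.

Here we prove the theorem of \cite{BR} with no auxiliary chains, currents
or sums over partitions. We dress a product of monodromy entries with
$R$-matrices in such a way that its factors commute up to scalars. A
diagonal or lower triangular factor can then be carried to the vacuum at no
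cost. These two facts and one partial fraction expansion give
\[
t(w)\,\Phi=\Lambda(w)\,\Phi+\sum_{p}\fg(w,u_p)\,\varepsilon_p\,\beta_p\,\Phi_p(w)\,,
\]
where $p$ runs over the Bethe roots of all levels, $\varepsilon_p$ is an
explicit scalar, and $\beta_p=0$ is the Bethe equation of the root $u_p$.
The only outside inputs are the Yang--Baxter and unitarity relations, and
the fact that reduced words of a permutation are related by braid moves.

Several ingredients are borrowed. Sorting colours with $R$-matrices is how
the factorizing $F$-matrices of Maillet and Sanchez de Santos \cite{MS}
were extended to higher rank by Albert, Boos, Flume and Ruhlig \cite{ABFR},
and to superalgebras in \cite{YZZ}. Lemma \ref{lem:exch} below is
essentially their factorization property, used on the auxiliary spaces
instead of the sites of the chain. Bringing a root to the first position in
order to compute its unwanted term is the classical device of the algebraic
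Bethe ansatz. Reading Bethe equations as vanishing residues is the
principle of the analytical Bethe ansatz \cite{Resh}. Finally, our extra
auxiliary space produces the entries $t_{bc}(w)$ with $b\le a\le c$, a
pattern close to the rectangular recurrence relations of \cite{LPR25}. What
we have not found in the literature is the proof of proposition
\ref{prop:action}, in which the parameter of the extra space is varied in
the $R$-matrices while it is kept fixed in the monodromy matrix.

The paper is organized as follows. Section \ref{sec:alg} fixes the
notation. Section \ref{sec:rank1} shows the idea on the smallest example.
Section \ref{sec:main} contains the proof and ends with the result, theorem
\ref{thm:main}. In section \ref{sec:form} we check that our vector is both
the supertrace and the nested Bethe vector of \cite{BR}, and we give an
example.

\section{Algebraic setting\label{sec:alg}}

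\subsection{Graded auxiliary spaces}

Let $N=\fm+\fn$ and $\cV=\CC^{\fm|\fn}$, with basis $e_1,\dots,e_N$, dual
basis $e^t_a$ and matrix units $E_{ab}$. The indices are called
\emph{colours}. Their grade is $[a]=0$ for $a\le\fm$ and $[a]=1$ for
$a>\fm$, so that $\fn=0$ is the non-graded case. All tensor products are
graded, and a subscript on a matrix names the copy of $\cV$ on which it
acts. We set
\[
\str E_{ab}=(-1)^{[a]}\delta_{ab}\,,\qquad
P=\sum_{a,b}(-1)^{[b]}E_{ab}\otimes E_{ba}\,.
\]
One has $P^2=1$, and conjugation by $P_{rs}$ interchanges the spaces $r$
and $s$. The symbol $\str$ means the supertrace over all auxiliary spaces
present. It is invariant under conjugation by an even numerical matrix.

\subsection{The $R$-matrix}

The rational and trigonometric cases differ only through the following
data:
\[
\begin{array}{lll}
\cY(gl(\fm|\fn)):& \hat u=u\,, &
\displaystyle \fg(u,v)=\frac{-\hbar}{u-v}\,,\qquad q=1\,,\ \hbar\ne0\,;\\[2.5ex]
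\wh\cU_q(gl(\fm|\fn)):\quad& \hat u=u^2\,,\quad &
\displaystyle \fg(u,v)=\frac{(q-q^{-1})\,v^2}{u^2-v^2}\,,\qquad q^2\neq1\,.
\end{array}
\]
In the second case all spectral parameters are non-zero. In both cases
$\fg(u,v)+\fg(v,u)=q^{-1}-q$. We put
\[
\ff(u,v)=q+\fg(v,u)\,,\qquad
\ff_a(u,v)=\begin{cases}\ff(u,v)&\text{if }[a]=0\,,\\ \ff(v,u)&\text{if }[a]=1\,,\end{cases}
\]
\begin{align}
R(u,v)={}&\sum_a\ff_a(v,u)\,E_{aa}\otimes E_{aa}+\sum_{a\ne b}E_{aa}\otimes E_{bb}\nonumber\\
&+\fg(u,v)\sum_{a>b}(-1)^{[b]}E_{ab}\otimes E_{ba}
-\fg(v,u)\sum_{a<b}(-1)^{[b]}E_{ab}\otimes E_{ba}\,.\label{eq:R}
\end{align}
This is the $R$-matrix of \cite{BR} divided by $\fb(u,v)=u-v$, resp.\
$u/v-v/u$, and the functions $\ff_a$ are the same as there. It is the
standard solution \cite{KS,PS} of the Yang--Baxter and unitarity relations
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}\,,\qquad
R_{12}R_{21}=\ff(u_1,u_2)\,\ff(u_2,u_1)\,,\label{eq:YBE}
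\end{equation}
where $R_{rs}=R_{rs}(u_r,u_s)$. It either keeps or interchanges the two
colours on which it acts, and three further properties can be read from
(\ref{eq:R}).
\begin{itemize}
\item[(R1)] $R(u,v)$ multiplies $e_a\otimes e_a$ and $e^t_a\otimes e^t_a$ by $\ff_a(v,u)$.
\item[(R2)] For $a>b$, $R(u,v)$ acts on $e_a\otimes e_b$ as $1-\fg(v,u)P$,
and on $e^t_a\otimes e^t_b$ as $1+\fg(u,v)P$.
\item[(R3)] $R(u,v)-\fg(u,v)P$ and $R(v,u)+\fg(u,v)P$ are constant matrices.
\end{itemize}

\subsection{Monodromy matrix and highest weight vector\label{sec:T}}

Let $\cH$ be a graded vector space, and let
$T(u)=\sum_{a,b}E_{ab}\otimes t_{ab}(u)$ be an even element of
$\End(\cV)\otimes\End(\cH)$. We assume that it is rational in $u$ (a
polynomial divided by a scalar polynomial) and that
\begin{equation}
R_{12}(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u,v)\,.\label{eq:RTT}
\end{equation}
The transfer matrix is $t(u)=\str T(u)$. We fix a non-zero vector
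$\Omega\in\cH$ such that
\begin{equation}
t_{aa}(u)\,\Omega=\Lambda_a(u)\,\Omega\,,\qquad
t_{ab}(u)\,\Omega=0\quad\text{for }a>b\,.\label{eq:hw}
\end{equation}
A closed chain, that is, a tensor product of highest weight evaluation
representations with any weights and inhomogeneities, provides such data.
Nothing else is assumed. In particular $\cH$ may be reducible,
indecomposable or infinite dimensional.

\section{The case of $gl(2)$ with one root\label{sec:rank1}}

This section serves only as motivation. For $\fm=2$, $\fn=0$, two entries
of the RTT relation read
\begin{align*}
t_{11}(w)\,t_{12}(u)-\fg(w,u)\,t_{12}(w)\,t_{11}(u)&=\ff(w,u)\,t_{12}(u)\,t_{11}(w)\,,\\
t_{22}(w)\,t_{12}(u)+\fg(w,u)\,t_{12}(w)\,t_{22}(u)&=\ff(u,w)\,t_{12}(u)\,t_{22}(w)\,.
\end{align*}
The left-hand sides are entries of $T_0(w)T_1(u)R_{10}(u,w)$ and of
$R_{01}(w,u)T_0(w)T_1(u)$. We regard them as dressed versions of the
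products $t_{aa}(w)\,t_{12}(u)$. The relations say that, once dressed, the
two factors commute up to a scalar. Adding them and applying the sum to
$\Omega$, we get for $\Phi=t_{12}(u)\Omega$
\[
t(w)\,\Phi-\fg(w,u)\big(\Lambda_1(u)-\Lambda_2(u)\big)\,t_{12}(w)\,\Omega
=\big(\Lambda_1(w)\ff(w,u)+\Lambda_2(w)\ff(u,w)\big)\,\Phi\,.
\]
If $w$ is frozen in the operators and varied only in $\fg$, the left-hand
side is a partial fraction expansion. Its constant term is $t(w)\Phi$ and
its residue carries the Bethe equation. We now show that the same holds in
general.

\section{Bethe ansatz in one step\label{sec:main}}

Until section \ref{sec:final} the spectral parameters are generic, and all
identities are identities between rational functions.

\subsection{Preliminaries}

A \emph{line} $s$ is a copy of $\cV$ with a parameter $u_s$, a \emph{row
colour} $i_s$ and a \emph{column colour} $j_s$. We call $(i_s,j_s)$ its
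\emph{type}; the line stands for the entry $t_{i_sj_s}(u_s)$. For a finite
set of lines we write $T_s=T_s(u_s)$ and
\[
\EE=\prod_s\,(E_{j_si_s})_s\,.
\]
The order of this product affects only its sign. It is fixed once, and does
not change with the orderings considered below. Multiplying $\EE$ on the
right acts on the colours $i_s$, and multiplying it on the left acts on the
colours $j_s$.

Let $\sigma$ and $\tau$ be two orderings of the lines. Transform $\sigma$
into $\tau$ by exchanges of neighbours, never exchanging the same pair
twice. To each exchange $(r,s)\to(s,r)$ attach the factor $R_{rs}$, and let
$R_{\tau\leftarrow\sigma}$ be the product of these factors, later exchanges
standing to the left. Any two reduced words of a permutation are related by
braid moves and by commutations of disjoint transpositions \cite{Mats}. By
(\ref{eq:YBE}), the product therefore depends only on $\sigma$ and $\tau$.

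Let $\sigma^\uparrow$ be $\sigma$ sorted by increasing row colours, and
$\sigma^\downarrow$ be $\sigma$ sorted by decreasing column colours. In
both cases lines of equal colour keep their relative order. We set
$A_\sigma=R_{\sigma^\uparrow\leftarrow\sigma}$ and
$C_\sigma=R_{\sigma\leftarrow\sigma^\downarrow}$. Thus, for $r$ before $s$
in $\sigma$,
\begin{equation}
A_\sigma\text{ contains }R_{rs}\text{ if }i_r>i_s\,,\qquad
C_\sigma\text{ contains }R_{sr}\text{ if }j_r<j_s\,,\label{eq:factors}
\end{equation}
and there are no other factors.

\begin{definition}
The dressed product attached to $\sigma=(s_1,\dots,s_n)$ is the vector
\[
Z_\sigma=\str\big(T_{s_1}\cdots T_{s_n}\,K_\sigma\big)\,\Omega\,,
\qquad K_\sigma=C_\sigma\,\EE\,A_\sigma\,.
\]
We write $Z_\sigma(w)$ for the same expression with the first factor
$T_{s_1}(u_{s_1})$ replaced by $T_{s_1}(w)$, the matrix $K_\sigma$ being
left unchanged.
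\end{definition}

A line $s$ of type $(k_s,k_s+1)$ is a \emph{Bethe line} of \emph{level}
$k_s$. We fix Bethe lines $1,\dots,M$ with $1\le k_1\le\dots\le k_M\le N-1$,
and define the Bethe vector by
\begin{equation}
\Phi=Z_{(1,\dots,M)}\,.\label{eq:Phi}
\end{equation}

\subsection{Exchange and removal of lines}

\begin{lemma}\label{lem:exch}
Let $r$ immediately precede $s$ in $\sigma$, and let $\sigma'$ be obtained
by exchanging them. Then
\[
Z_\sigma=\frac{\gamma(j_r,j_s)}{\gamma(i_r,i_s)}\,Z_{\sigma'}\,,\qquad
\gamma(a,b)=\begin{cases}1&\text{if }a>b\,,\\
\ff_a(u_s,u_r)&\text{if }a=b\,,\\
\ff(u_r,u_s)\,\ff(u_s,u_r)&\text{if }a<b\,.\end{cases}
\]
The same relation holds for $Z_\sigma(w)$ if $r$ is not the first line.
\end{lemma}
\prf
We claim that
\[
\EE\,A_{\sigma'}R_{rs}=\gamma(i_r,i_s)\,\EE\,A_\sigma\,,\qquad
R_{rs}\,C_\sigma\,\EE=\gamma(j_r,j_s)\,C_{\sigma'}\,\EE\,.
\]
If $i_r>i_s$, then $A_\sigma=A_{\sigma'}R_{rs}$. If $i_r<i_s$, then
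$A_{\sigma'}=A_\sigma R_{sr}$ and we use unitarity. If $i_r=i_s$, the two
lines remain neighbours after sorting, so $A_{\sigma'}R_{rs}=R_{rs}A_\sigma$
and we use (R1). The second identity follows in the same way from
$C_{\sigma'}=R_{rs}C_\sigma$, from $C_\sigma=R_{sr}C_{\sigma'}$ or from
$R_{rs}C_\sigma=C_{\sigma'}R_{rs}$, according as $j_r>j_s$, $j_r<j_s$ or
$j_r=j_s$.

Hence conjugation by $R_{rs}$ sends $K_\sigma$ to
$\frac{\gamma(j_r,j_s)}{\gamma(i_r,i_s)}K_{\sigma'}$. By (\ref{eq:RTT}) it
sends $T_rT_s$ to $T_sT_r$. It preserves the other monodromy matrices and
the supertrace.
\finprf

For a colour $a$ and a Bethe line $r$, we set
\begin{equation}
\varphi_{a,r}(u)=\begin{cases}\ff_a(u,u_r)&\text{if }k_r=a\,,\\
\ff_a(u_r,u)&\text{if }k_r=a-1\,,\\ 1&\text{otherwise.}\end{cases}
\label{eq:phi}
\end{equation}
By lemma \ref{lem:exch}, this is the factor $\gamma(a,k_r+1)/\gamma(a,k_r)$
produced when a line of type $(a,a)$ and parameter $u$ moves to the right
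past $r$.

\begin{lemma}\label{lem:rem}
Suppose that all the lines after $s$ in $\sigma$ are Bethe lines. If
$i_s>j_s$, then $Z_\sigma=0$. If $i_s=j_s=a$, then
\[
Z_\sigma=(-1)^{[a]}\,\Lambda_a(u_s)\prod_{r\text{ after }s}\varphi_{a,r}(u_s)\ Z_{\sigma\setminus s}\,,
\]
where $\sigma\setminus s$ is $\sigma$ with the line $s$ deleted. The same
statements hold for $Z_\sigma(w)$ if $s$ is not the first line.
\end{lemma}
\prf
By lemma \ref{lem:exch} we may assume that $s$ is the last line. Sorting
the other lines separately, we have
\[
K_\sigma=C_{\sigma\setminus s}\,Y\,A_{\sigma\setminus s}\,,\qquad
Y=\Big(\prod_{r:\ j_r<j_s}R_{sr}\Big)\,\EE\,\Big(\prod_{r:\ i_r>i_s}R_{rs}\Big)\,,
\]
with suitably ordered products. Expand the right-hand product, starting
from $\EE$. Each line $r$ is met once, and then carries the colour
$i_r>i_s$. So either no interchange occurs, which has weight $1$ by (R2),
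or $s$ ends with a row colour larger than $i_s$. In the same way, the
left-hand product either changes nothing, with weight $1$, or lowers the
column colour of $s$.

Thus $Y-\EE$ is a sum of terms whose factor in the space $s$ is $E_{cb}$,
with $b\ge i_s\ge j_s\ge c$ and $(b,c)\ne(i_s,j_s)$. In particular $b>c$.
The supertrace over the space $s$ turns $T_s\,(E_{cb})_s$ into
$\pm t_{bc}(u_s)$. Since $T_s$ is the last monodromy matrix, this operator
acts directly on $\Omega$ and gives $0$. The remaining term $\EE$ gives
$\pm t_{i_sj_s}(u_s)\Omega=0$ if $i_s>j_s$, and
$(-1)^{[a]}t_{aa}(u_s)\Omega=(-1)^{[a]}\Lambda_a(u_s)\Omega$ if $i_s=j_s=a$.
\finprf

\subsection{Action of the transfer matrix}

We define
\begin{equation}
\Lambda(w)=\sum_{a=1}^N(-1)^{[a]}\,\Lambda_a(w)\prod_{s=1}^M\varphi_{a,s}(w)\,.
\label{eq:Lambda}
\end{equation}
For a Bethe line $p$ of level $k$, let $\sigma_p$ be the ordering
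$(1,\dots,M)$ with $p$ moved to the first place. We set
$\Phi_p(w)=Z_{\sigma_p}(w)$ and
\[
\beta_p=\Lambda_k(u_p)\prod_{s\ne p}\varphi_{k,s}(u_p)
-\Lambda_{k+1}(u_p)\prod_{s\ne p}\varphi_{k+1,s}(u_p)\,,\qquad
\varepsilon_p=\prod_{\substack{s<p\\ k_s=k}}\frac{\ff_{k+1}(u_p,u_s)}{\ff_k(u_p,u_s)}\,.
\]
By lemma \ref{lem:exch}, $\varepsilon_p$ is the factor produced when $p$
moves to the left past $p-1,\dots,1$.

\begin{proposition}\label{prop:action}
The transfer matrix acts on the Bethe vector by
\begin{equation}
t(w)\,\Phi=\Lambda(w)\,\Phi+\sum_{p=1}^M\fg(w,u_p)\,\varepsilon_p\,\beta_p\,\Phi_p(w)\,.
\label{eq:action}
\end{equation}
\end{proposition}
\prf
Add a line $0$ of type $(a,a)$ and parameter $u_0=z$, and record the colour
$a$ as a superscript. For fixed $w$, consider
\[
G(z)=\sum_{a=1}^N Z^a_{(0,1,\dots,M)}(w)\,.
\]
The monodromy matrix of the line $0$ is $T_0(w)$, so $z$ enters only
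through $R$-matrices. By (\ref{eq:factors}) there is exactly one of these
for each Bethe line $s$: it is $R_{0s}$ in $A$ if $a>k_s$, and $R_{s0}$ in
$C$ if $a\le k_s$. By (R3), $G$ is a rational function of $\hat z$, finite
at infinity, with at most simple poles at the points $\hat u_p$. Hence
\begin{equation}
G(z)=G(\infty)+\sum_{p=1}^M\fg(z,u_p)\,G_p\,,\qquad
G_p=\lim_{z\to u_p}\frac{G(z)}{\fg(z,u_p)}\,.\label{eq:pf}
\end{equation}
We show that $G(w)=\Lambda(w)\Phi$, $G(\infty)=t(w)\Phi$ and
$G_p=-\varepsilon_p\beta_p\Phi_p(w)$. Then (\ref{eq:pf}) at $z=w$ is
(\ref{eq:action}).

\paragraph{Value at $z=w$.}
Each term of $G(w)$ is an ordinary dressed product. Removing the line $0$
by lemma \ref{lem:rem} gives $G(w)=\Lambda(w)\Phi$.

\paragraph{Value at infinity.}
Sorting the Bethe lines separately, we have
\[
K^a_{(0,1,\dots,M)}=C_{(1,\dots,M)}\Big(\prod_{s:\ j_s>a}R_{s0}\Big)\,\EE\,
\Big(\prod_{s:\ i_s<a}R_{0s}\Big)A_{(1,\dots,M)}\,.
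\]
As $z\to\infty$ we have $\fg(z,u_s)\to0$. Each factor in the brackets has a
finite limit by (R3), and this limit fixes $\EE$ by (R2). So the matrix
tends to $(E_{aa})_0\,K_{(1,\dots,M)}$. Since $\sum_aE_{aa}=1$, we get
$G(\infty)=t(w)\Phi$.

\paragraph{Residues.}
Fix $p$ and put $k=k_p$. Let $\rho=(0,\sigma_p)=(0,p,\dots)$, and let
$\rho'=(p,0,\dots)$ be $\rho$ with its first two lines exchanged. Lemma
\ref{lem:exch} gives $G(z)=\varepsilon_p\sum_aZ^a_\rho(w)$. The factor
$(E_{aa})_0$ is even, so we may write it in $\EE$ just before
$(E_{k+1,k})_p$.

If $a>k$ then $A_\rho=A_{\rho'}R_{0p}$, and if $a\le k$ then
$C_\rho=R_{p0}C_{\rho'}$. No other factor is singular at $z=u_p$. With
$P=P_{0p}$, property (R3) gives
\[
\lim_{z\to u_p}\frac{K^a_\rho}{\fg(z,u_p)}=
\begin{cases}
\phantom{-}C_\rho\,(\EE P)\,(PA_{\rho'}P)&\text{if }a>k\,,\\[.5ex]
-(PC_{\rho'}P)\,(P\EE)\,A_\rho&\text{if }a\le k\,.
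\end{cases}
\]
As the parameters of $0$ and $p$ are now equal, $PA_{\rho'}P$ is the matrix
$A_\rho$ for the colouring in which the row colours of $0$ and $p$ are
interchanged. Up to a sign, $\EE P$ is the matrix $\EE$ for this same
colouring, and $C_\rho$ does not depend on row colours. The second case is
identical, with column colours in place of row colours. So the limit is
$\pm K_\rho$ for the following new types:
\[
\begin{array}{c|cc}
 &\text{line }0&\text{line }p\\ \hline
a>k&(k,a)&(a,k+1)\\
a\le k&(a,k+1)&(k,a)
\end{array}
\]
By (\ref{eq:factors}), this new $K_\rho$ has no factor joining $0$ and $p$.
Lemma \ref{lem:rem} for the line $p$ therefore remains valid at $u_0=u_p$,
by continuity. It shows that the terms with $a>k+1$ or $a<k$ vanish.

In the two remaining terms the line $0$ has type $(k,k+1)$ and the line $p$
has type $(a,a)$. The signs are given by
\begin{align*}
(E_{aa}\otimes E_{k+1,k})\,P&=(-1)^{[a]}\,E_{k+1,k}\otimes E_{aa}\qquad\text{for }a=k+1\,,\\
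P\,(E_{aa}\otimes E_{k+1,k})&=(-1)^{[a]}\,E_{k+1,k}\otimes E_{aa}\qquad\text{for }a=k\,.
\end{align*}
Removing the line $p$ produces
$(-1)^{[a]}\Lambda_a(u_p)\prod_{s\ne p}\varphi_{a,s}(u_p)$, and the two
signs $(-1)^{[a]}$ cancel. What is left is $\Phi_p(w)$, because the line $0$
has taken over the type and the parameter of $p$, as well as its place in
$\EE$. The term $a=k$ carries the minus sign of the limit above, so
$G_p=-\varepsilon_p\beta_p\Phi_p(w)$.
\finprf

\subsection{Bethe equations and eigenvalue\label{sec:final}}

It remains to specialize the parameters. To clear the denominators of
$\Phi$, we set
\[
\wh\Phi=D\,\Phi\,,\qquad D=\prod_{k_r<k_s}(\hat u_s-\hat u_r)\,.
\]
We also rename the parameters of level $k$ as
$u^{(k)}_1,\dots,u^{(k)}_{M_k}$, with $M_0=M_N=0$.

\begin{theorem}\label{thm:main}
Let $T(u)$ and $\Omega$ be as in section \ref{sec:T}, for
$\cY(gl(\fm|\fn))$ or $\wh\cU_q(gl(\fm|\fn))$, the non-graded case
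included. Let $u_1,\dots,u_M$ be complex numbers that are not poles of $T$,
with $\hat u_r\ne\hat u_s$ whenever $r\neq s$ and $|k_r-k_s|\le1$. Assume
the Bethe equations
\begin{align}
&\Lambda_k(u^{(k)}_j)\prod_{i=1}^{M_{k-1}}\ff_k(u^{(k-1)}_i,u^{(k)}_j)
\prod_{i\ne j}^{M_k}\ff_k(u^{(k)}_j,u^{(k)}_i)\nonumber\\
&\qquad=\Lambda_{k+1}(u^{(k)}_j)\prod_{i\ne j}^{M_k}\ff_{k+1}(u^{(k)}_i,u^{(k)}_j)
\prod_{i=1}^{M_{k+1}}\ff_{k+1}(u^{(k)}_j,u^{(k+1)}_i)\label{eq:BE}
\end{align}
for $1\le k<N$ and $1\le j\le M_k$, where for $k=\fm$ the two products over
$i\ne j$, which are identical, are omitted. Then
$t(w)\,\wh\Phi=\Lambda(w)\,\wh\Phi$, with
\[
\Lambda(w)=\sum_{k=1}^{N}(-1)^{[k]}\,\Lambda_k(w)
\prod_{j=1}^{M_{k-1}}\ff_k(u^{(k-1)}_j,w)\prod_{j=1}^{M_k}\ff_k(w,u^{(k)}_j)\,.
\]
\end{theorem}
\prf
By (\ref{eq:factors}), for any ordering $\sigma$ of the Bethe lines,
$K_\sigma$ contains one $R$-matrix for each pair of lines of different
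levels, and no other. So $D\Phi$ and $D\Phi_p(w)$ are regular at the given
point.

If $k_p\ne\fm$, then $\varepsilon_p=1$ and $\beta_p$ is the difference of
the two sides of (\ref{eq:BE}). If $k_p=\fm$, then $\varepsilon_p\beta_p$
is this difference multiplied by
\[
\prod_{s<p,\ k_s=\fm}\ff(u_s,u_p)\prod_{s>p,\ k_s=\fm}\ff(u_p,u_s)\,.
\]
In both cases $\varepsilon_p\beta_p$ is regular at the given point and
vanishes there. Multiply (\ref{eq:action}) by $D$ and evaluate it at this
point.
\finprf

\begin{rmk}\rm
The condition $\hat u_r\neq\hat u_s$ for equal or adjacent levels is
implicit in \cite{BR}, where these differences occur as denominators in the
unwanted terms and in the Bethe equations. As there, the theorem does not
assert that the vector is non-zero, nor that all eigenvectors arise in this
way.
\end{rmk}

\begin{rmk}\rm
In the notation of \cite{BR} one has $\ff_k(u,v)=\fa_k(v,u)/\fb(v,u)$.
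Solving (\ref{eq:BE}) for $\Lambda_{k+1}/\Lambda_k$ gives their Bethe
equations, with the prefactor $(-1)^{M_k-1}$. The general formula in the
arXiv text has $(-1)^{M_k}$. This is a misprint: the rank one formula of
the same paper has $(-1)^{M-1}$, in agreement with section \ref{sec:rank1}.
\end{rmk}

\section{Other forms of the Bethe vector\label{sec:form}}

\subsection{Supertrace form}

For a Bethe line $s$ and a level $l<k_s$, let $R_{s,[l]}$ be the product of
the $R_{sr}$ over the lines $r$ of level $l$, with $r$ decreasing from left
to right. Put $Q_s=R_{s,[1]}R_{s,[2]}\cdots R_{s,[k_s-1]}$.

For $\sigma=(1,\dots,M)$ we have $A_\sigma=1$, while $\sigma^\downarrow$
lists the levels in decreasing order. We pass from $\sigma^\downarrow$ to
$\sigma$ by moving the line $M$ to its place, then the line $M-1$, and so
on. This gives $C_\sigma=Q_1\cdots Q_M$, so that
\begin{equation}
\Phi=\str\Big(T_1\cdots T_M\;Q_1\cdots Q_M\;
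E_{21}^{\otimes M_1}\otimes\dots\otimes E_{N,N-1}^{\otimes M_{N-1}}\Big)\,\Omega\,,
\label{eq:str}
\end{equation}
where $\EE$ is written in the order $1,\dots,M$. Up to an overall sign and
the scalar normalization of the $R$-matrices, this is the supertrace
formula of \cite{BR}.

\subsection{Nested form}

Let $\Pi^{(l)}=\sum_{a\ge l}E_{aa}$. Let $R^{(l+1)}_{s,[l]}$ be $R_{s,[l]}$
with each factor $R_{sr}$ replaced by the reduced matrix
$\Pi_s^{(l+1)}\Pi_r^{(l+1)}R_{sr}\,\Pi_s^{(l+1)}\Pi_r^{(l+1)}$. The
monodromy matrices and the creation operators of the nested ansatz are
\[
\wt T^{(1)}_s=T_s\,,\qquad
\wt T^{(l+1)}_s=\Pi^{(l+1)}_s\,\wt T^{(l)}_s\,\Pi^{(l+1)}_s\,R^{(l+1)}_{s,[l]}\,,\qquad
\wt B_s=(e^t_{k_s})_s\,\wt T^{(k_s)}_s\,\Pi_s^{(k_s+1)}\,,
\]
and the nested Bethe vector is
\[
\Phi^{\rm nest}=\wt B_1\cdots\wt B_M\,
\big(e_{k_1+1}\otimes\dots\otimes e_{k_M+1}\otimes\Omega\big)\,.
\]
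Its equality with the (super)trace is known \cite{TV,BR}. We include a
direct proof.

\begin{proposition}
One has $\Phi^{\rm nest}=\pm\Phi$.
\end{proposition}
\prf
We show that all the projectors can be erased. Those standing to the left
of $T_s$ in $\wt B_s$ are absorbed by $e^t_{k_s}$.

For the others, call a factor $R_{sr}$ with $k_r=l<k_s$ a crossing of level
$l$, and read the product from right to left. Each line $s$ starts with the
colour $k_s+1$. Before reaching $T_s$, it meets crossings whose levels are
at most $k_s$ and weakly decrease. A crossing only permutes the colours of
its two lines. So, by induction along the product, both lines enter and
leave a crossing of level $l$ with colours at least $l+1$. Each remaining
projector $\Pi^{(l+1)}_s$ has $l\le k_s$ and is preceded on the line $s$
only by crossings of level at least $l$. It therefore acts as the identity.

Without the projectors, $\Phi^{\rm nest}$ is
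\[
\pm\big(e^t_{k_1}\otimes\dots\otimes e^t_{k_M}\big)\,(T_1Q_1)\cdots(T_MQ_M)\,
\big(e_{k_1+1}\otimes\dots\otimes e_{k_M+1}\otimes\Omega\big)\,.
\]
Since $Q_s$ commutes with $T_r$ for $r>s$, this is (\ref{eq:str}) up to a
sign.
\finprf

In both forms, \cite{BR} normalizes the $R$-matrices by the functions
$\fa_k$ instead of $\fb$. Wherever the vectors of \cite{BR} are defined,
they are thus scalar multiples of $\wh\Phi$, and theorem \ref{thm:main}
applies to them.

\subsection{An example}

Take $\fm=3$, $\fn=0$, with one root $u$ of level $1$ and one root $v$ of
level $2$. By (R2),
\begin{align*}
\Phi_1(w)&=t_{12}(w)\,t_{23}(v)\,\Omega-\fg(u,v)\,t_{13}(w)\,t_{22}(v)\,\Omega\,,
\qquad\Phi=\Phi_1(u)\,,\\
\Phi_2(w)&=t_{23}(w)\,t_{12}(u)\,\Omega+\fg(v,u)\,t_{13}(w)\,t_{22}(u)\,\Omega\,.
\end{align*}
In the rational and trigonometric cases alike, (\ref{eq:action}) reads
\begin{align*}
t(w)\,\Phi=\Lambda(w)\,\Phi
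&+\fg(w,u)\,\big(\Lambda_1(u)-\Lambda_2(u)\,\ff(u,v)\big)\,\Phi_1(w)\\
&+\fg(w,v)\,\big(\Lambda_2(v)\,\ff(u,v)-\Lambda_3(v)\big)\,\Phi_2(w)\,.
\end{align*}
The vectors $\Phi_p(w)$ are not Bethe vectors with one root replaced by
$w$, since $w$ appears in the operators but not in the coefficients.
Allowing such vectors is what reduces the action to a single sum.

\begin{thebibliography}{99}

\bibitem{Bethe} H.~Bethe, \textsl{Zur Theorie der Metalle I},
Z. Phys. \textbf{71} (1931) 205.

\bibitem{STF} E.~Sklyanin, L.~Takhtajan and L.~Faddeev,
\textsl{Quantum inverse problem method I},
Theor. Math. Phys. \textbf{40} (1979) 688.

\bibitem{KR} P.~Kulish and N.~Reshetikhin,
\textsl{Diagonalisation of $GL(N)$ invariant transfer matrices and quantum
$N$-wave system (Lee model)}, J. Phys. \textbf{A16} (1983) L591.

\bibitem{BdVV} O.~Babelon, H.~de Vega and C.-M.~Viallet,
\textsl{Exact solution of the $Z_{n+1}\times Z_{n+1}$ symmetric
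generalization of the XXZ model}, Nucl. Phys. \textbf{B200} (1982) 266.

\bibitem{Kulish} P.~Kulish, \textsl{Integrable graded magnets},
J. Soviet Math. \textbf{35} (1986) 2648.

\bibitem{BR} S.~Belliard and E.~Ragoucy,
\textsl{Nested Bethe ansatz for ``all'' closed spin chains},
J. Phys. \textbf{A41} (2008) 295202, \texttt{arXiv:0804.2822}.

\bibitem{TV} V.~Tarasov and A.~Varchenko,
\textsl{Jackson integral representations for solutions of the quantized
Knizhnik--Zamolodchikov equation}, St. Petersburg Math. J. \textbf{6} (1995) 275.

\bibitem{Slavnov} N.~Slavnov,
\textsl{Introduction to the nested algebraic Bethe ansatz},
\texttt{arXiv:1911.12811}.

\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko,
\textsl{Bethe eigenvectors of higher transfer matrices},
\texttt{arXiv:math/0605015}.

\bibitem{Lu} K.~Lu, \textsl{On Bethe eigenvectors and higher transfer
matrices for supersymmetric spin chains}, JHEP \textbf{04} (2023) 120,
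\texttt{arXiv:2209.14416}.

\bibitem{KPT} S.~Khoroshkin, S.~Pakuliak and V.~Tarasov,
\textsl{Off-shell Bethe vectors and Drinfeld currents},
\texttt{arXiv:math/0610517}.

\bibitem{FKPR} L.~Frappat, S.~Khoroshkin, S.~Pakuliak and E.~Ragoucy,
\textsl{Bethe ansatz for the universal weight function},
\texttt{arXiv:0810.3135}.

\bibitem{HLPRS17} A.~Hutsalyuk, A.~Liashyk, S.~Pakuliak, E.~Ragoucy and
N.~Slavnov, \textsl{Current presentation for the double super-Yangian
$DY(\mathfrak{gl}(m|n))$ and Bethe vectors}, \texttt{arXiv:1611.09620}.

\bibitem{HLPRS20} A.~Hutsalyuk, A.~Liashyk, S.~Pakuliak, E.~Ragoucy and
N.~Slavnov, \textsl{Actions of the monodromy matrix elements onto
$\mathfrak{gl}(m|n)$-invariant Bethe vectors}, \texttt{arXiv:2005.09249}.

\bibitem{LPR26} A.~Liashyk, S.~Pakuliak and E.~Ragoucy,
\textsl{Bethe vectors in quantum integrable models with classical
symmetries}, \texttt{arXiv:2601.00713}.

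\bibitem{MS} J.-M.~Maillet and J.~Sanchez de Santos,
\textsl{Drinfel'd twists and algebraic Bethe ansatz},
\texttt{arXiv:q-alg/9612012}.

\bibitem{ABFR} T.-D.~Albert, H.~Boos, R.~Flume and K.~Ruhlig,
\textsl{Resolution of the nested hierarchy for rational $sl(n)$ models},
\texttt{arXiv:nlin/0002027}.

\bibitem{YZZ} W.-L.~Yang, Y.-Z.~Zhang and S.-Y.~Zhao,
\textsl{Drinfeld twists and algebraic Bethe ansatz of the supersymmetric
model associated with $U_q(gl(m|n))$}, \texttt{arXiv:hep-th/0503003}.

\bibitem{Resh} N.~Reshetikhin, \textsl{A method of functional equations in
the theory of exactly solvable quantum systems},
Lett. Math. Phys. \textbf{7} (1983) 205.

\bibitem{LPR25} A.~Liashyk, S.~Pakuliak and E.~Ragoucy,
\textsl{Rectangular recurrence relations in $\mathfrak{gl}_n$ and
$\mathfrak{o}_{2n+1}$ invariant integrable models}, \texttt{arXiv:2412.05224}.

\bibitem{KS} P.~Kulish and E.~Sklyanin,
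\textsl{Solutions of the Yang--Baxter equation},
J. Soviet Math. \textbf{19} (1982) 1596.

\bibitem{PS} J.~Perk and C.~Schultz, \textsl{New families of commuting
transfer matrices in $q$-state vertex models},
Phys. Lett. \textbf{A84} (1981) 407.

\bibitem{Mats} H.~Matsumoto, \textsl{G\'en\'erateurs et relations des
groupes de Weyl g\'en\'eralis\'es},
C. R. Acad. Sci. Paris \textbf{258} (1964) 3419.

\end{thebibliography}

\end{document}
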